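\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Causal chiral $p$-form theories of Born-Infeld type\\[4pt] beyond six dimensions}

\vskip 1cm
{\bf ABSTRACT}
\end{center}

A two-parameter family of Lorentz-invariant chiral $2n$-form electrodynamics is constructed in Minkowski spacetime of every dimension $D=4n+2$. For $D=6$ it is the known ModMax-type generalization of the chiral 2-form theory on the M5-brane. For every $n$ its weak-field limit is conformal, and its strong-field limit is the conformal theory with Hamiltonian density $|B\times B|$; whether that theory is such a limit for $n>1$ was an open question. When the ModMax parameter is zero, the Hamiltonian density is real analytic at all field strengths, the weak-field limit is free, no background admits superluminal waves, and the Cauchy problem is locally well posed. The other members are causal on a Lorentz-invariant domain that generalizes the convexity domain of ModMax. Reduction to $D=4n$ yields duality-invariant partners with an $Sl(2;\mathbb R)$-invariant strong-field limit.

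\tableofcontents

\section{Introduction}

Born-Infeld electrodynamics in four dimensions (4D) and the chiral 2-form electrodynamics of the M5-brane in six dimensions (6D) \cite{PS} each connect two conformal theories: a free one at weak field and an interacting one at strong field \cite{BB,GW,T6}. Bandos, Lechner, Sorokin and Townsend \cite{BLST} showed that they belong to a family of 4D/6D pairs with Hamiltonian density
\be\label{H6}
\cH=\sqrt{T^2+2T\left(e^{-\gamma}{\tt u}+e^{\gamma}{\tt v}\right)+4{\tt uv}}-T\, .
\ee
Here $T$ is a tension, $\gamma$ is dimensionless, and in 6D the rotation scalars ${\tt u}\ge{\tt v}\ge0$ are defined by ${\tt u}+{\tt v}=\frac12|B|^2$ and $2\sqrt{\tt uv}=|B\times B|$. The weak-field limit is ModMax electrodynamics \cite{ModMax}, or its 6D analog, and the strong-field limit is $\cH=|B\times B|$. Russo and Townsend have since determined which 4D and 6D theories of this kind are causal \cite{RT4,RT6}. The theory \eqref{H6} is causal for all fields if $\gamma=0$, and on the domain ${\tt u}>e^{2\gamma}{\tt v}$ if $\gamma>0$.

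Both ends of the M5 interpolation exist in every dimension $D=4n+2$: there is a free chiral $2n$-form theory \cite{HT} and a `strong-field' theory with $\cH=|B\times B|$ \cite{T}. However, the M5 formula that joins them is not Lorentz invariant for $n>1$ \cite{T}. Nor does it help to start from the Born-Infeld-type theory of Gibbons and Rasheed in $D=4n$ \cite{GR}. Its quartic interaction does not lift from 8D to 10D \cite{BLM}, and its strong-field limit \cite{Ch} differs from the $Sl(2;\mathbb R)$-invariant theory that was obtained in \cite{BLST} by reduction of $|B\times B|$. That paper ends by asking whether this conformal pair in $D=4n$ and $D=4n+2$ is the strong-field limit of any non-conformal pair when $n>1$.

Later work has made Lorentz invariance easy to achieve. Following the 4D approach of Ivanov and Zupnik \cite{IZ}, it was shown that any Lorentz scalar function of a self-dual $(2n+1)$-form defines a nonlinear chiral theory \cite{AEM,FKLST}. In 10D there are 81 independent scalars. Hutomo, Lechner and Sorokin \cite{HLS} studied the theories that depend on the quartic one, including a conformal ModMax-like model, for which they obtained the Hamiltonian perturbatively. In $D=4n$, Kuzenko has extended all self-dual 4D models to higher forms \cite{K}. But an arbitrary scalar function need not give a Hamiltonian at large field strength, or a causal theory. As far as we know, the question of \cite{BLST} has remained open, and no interacting chiral theory with $n>1$ and a free weak-field limit has been shown to be causal at all field strengths.

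Our main result is an extension of the whole family \eqref{H6} to every $D=4n+2$, with a proof that it is causal and has the required conformal limits. For $\gamma=0$ it is defined by the scalar function
\be\label{Wintro}
W=\frac1D\,\min_{\mu}\ \tr\left(\sqrt{\mu-\Theta}-\sqrt T\,\right)^2 ,
\ee
where $\Theta^M{}_N$ is the free-field stress tensor of the self-dual part of the field strength and $\mu$ ranges above its largest eigenvalue. This theory is analytic and causal without any restriction on the fields. Together with its reduction to $D=4n$, it answers the question of \cite{BLST} affirmatively. The weak-field limits for $\gamma>0$ are causal conformal analogs of ModMax.

We begin with the Hamiltonian and covariant formulations, and a criterion for causality. We then prove a convexity property of the eigenvalues of $\Theta$, on which the existence of the Hamiltonian rests. The new theories and their limits come next, followed by the reduction to $D=4n$ and a discussion of open problems.

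\section{Chiral $2n$-form electrodynamics: preliminaries}

Throughout, $n\ge1$, $d=4n+1$ and $D=d+1$, and the Minkowski metric has `mostly minus' signature. The Hamiltonian density depends on the field strength but not on its derivatives.

\subsection{Hamiltonian formulation}

The Hamiltonian variable is a $2n$-form $B$ on Euclidean $d$-space. We use the inner product for which the basis forms $e^{i_1\cdots i_{2n}}$ with $i_1<\dots<i_{2n}$ are orthonormal, and we write $\iota_k$ for contraction with a $d$-vector $k$. Two symmetric operators on $2n$-forms will be needed:
\be
J_kX=\star(k\wedge X)\, ,\qquad N_kX=k\wedge\iota_kX\, .
\ee
For the $i$th coordinate vector we write $J_i$ and $\iota_i$. Since $X\cdot J_kJ_lY=(k\wedge X)\cdot(l\wedge Y)$ and $\iota_kJ_k=0$, we have
\be\label{JJ}
J_kJ_l=k\cdot l-l\wedge\iota_k\, ,\qquad J_kJ_lJ_k=(k\cdot l)J_k\, .
\ee
Thus $J_k^2+N_k=|k|^2$, the eigenvalues of $J_k$ are $0$ and $\pm|k|$, and $\sum_iJ_i^2=2n+1$. Polarizing the second relation gives the Duffin-Kemmer-Petiau algebra, of which we shall use the special case
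\be\label{DKP}
J_k^2J_l+J_lJ_k^2=|k|^2J_l+(k\cdot l)J_k\, .
\ee
We also define
\be
(B\times B)_i=\tfrac12B\cdot J_iB\, ,\qquad s=\tfrac12|B|^2\, ,\qquad p=|B\times B|\, .
\ee

With the orientation chosen so that the momentum density is $B\times B$, the field equations are
\be\label{eom}
\dot B+J_i\partial_iE=0\, ,\qquad \iota_i\partial_iB=0\, ,\qquad E=\frac{\partial\cH}{\partial B}\, .
\ee
The first two state that the spacetime form $F=\star B-dt\wedge E$ is closed. The theory is therefore Lorentz invariant if the graph $L$ of the constitutive relation $E(B)$ is a Lorentz-invariant set of field strengths. An infinitesimal boost acts on the components of $F$ by
\be\label{boost}
\delta B=J_\epsilon E\, ,\qquad \delta E=J_\epsilon B\, .
\ee

\subsection{Covariant formulation}\label{sec:cov}

The self-dual and anti-self-dual parts of $F$ are represented by
\be
f=\tfrac12(B+E)\, ,\qquad g=\tfrac12(B-E)\, .
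\ee
By \eqref{boost}, a finite boost takes $(f,g)$ to $(e^{J_\epsilon}f,e^{-J_\epsilon}g)$, so $g\cdot f$ is a scalar. Hence, for any Lorentz scalar function $W(f)$, the relation
\be\label{gW}
g=\partial W/\partial f
\ee
is Lorentz invariant \cite{AEM,FKLST,HLS}. At a point where $W$ is not differentiable we read \eqref{gW} as $W(f+\delta f)\ge W(f)+g\cdot\delta f+o(\delta f)$, which is also an invariant condition. Varying $f$ along a boost orbit, in both directions, gives $g\cdot J_if=0$. This is the familiar Lorentz-invariance condition $E\times E=B\times B$ \cite{BLM,BLST}.

To find the Hamiltonian we must solve $B=f+g$ for $f$. Define
\be\label{Leg}
\Phi(f)=\tfrac12|f|^2+W(f)\, ,\qquad \cH(B)=2\sup_f\left[B\cdot f-\Phi(f)\right]-\tfrac12|B|^2\, .
\ee
Suppose that $W\ge0$ and that $\Phi$ is strictly convex. Then the supremum is attained at a unique $f(B)$, which is continuous in $B$, and $\cH$ is continuously differentiable with $\partial\cH/\partial B=2f-B$ \cite[\S\S25, 26]{Rock}. The condition for a maximum is \eqref{gW} with $g=B-f$. So $L$ is precisely the Lorentz-invariant set defined by \eqref{gW}. Where $\Phi$ is smooth with positive-definite Hessian $\Phi''$, the Hessian of $\cH$ is
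\be\label{M}
M=2(\Phi'')^{-1}-1\, .
\ee

\subsection{A criterion for causality}\label{sec:crit}

A perturbation of a constant background with frequency $\omega$ and wave vector $k$ satisfies
\be\label{disp}
\omega\,\delta B=J_kM\,\delta B\, ,\qquad \iota_k\delta B=0\, .
\ee
We call the background \emph{causal} if, for every real $k$, all frequencies are real and $|\omega|\le|k|$.

Let $\cH$ be smooth on an open set $\cD$, and let the part of $L$ over $\cD$ be Lorentz invariant. Suppose that for each $B\in\cD$ there is a $d$-vector $\beta$ such that
\be\label{crit}
S\equiv M-J_\beta>0\, ,\qquad |\beta|<1\, .
\ee
We claim that every background in $\cD$ is then causal.

By \eqref{JJ}, $J_kM=\beta\cdot k+J_kS$ when acting on forms with $\iota_k\delta B=0$. The frequencies are therefore eigenvalues of the symmetric matrix
\be\label{symb}
\beta\cdot k+S^{1/2}J_kS^{1/2}\, ,
\ee
and so are real. Conversely, every eigenvalue of \eqref{symb} other than $\beta\cdot k$ is a frequency, because $\iota_kJ_k=0$. Now suppose that a wave had $|\omega|>|k|$. Its polarization $\delta F$ is tangent to $L$, and we may boost to the frame in which $k=0$. The boosted background is again in $\cD$, and the boosted polarization is again tangent to $L$. In this frame \eqref{disp} gives $\delta B=0$, and hence $\delta E=M\delta B=0$. So there is no such wave, which proves the claim.

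It follows that the matrix \eqref{symb}, which is linear in $k$, has norm at most $|k|$. Its ordered eigenvalues are then Lipschitz functions of $k$ with constant one, by Weyl's inequality, so the group velocities are also bounded by unity.

The criterion also controls the nonlinear equations, provided that $\beta$ can be chosen to depend smoothly on $B$. Let $c=\iota_i\partial_iB$. Adding $\beta\wedge c$ to the first equation of \eqref{eom} and multiplying by $S$ gives
\be\label{symhyp}
S\dot B+\left(\beta_iS+SJ_iS\right)\partial_iB=0\, ,
\ee
which is a symmetric hyperbolic system. Its solutions satisfy the linear homogeneous transport equation
\be
\dot c+\partial_i(\beta_ic)-(\partial_i\beta)\wedge\iota_ic=0\, ,
\ee
so the constraint $c=0$ is preserved. The idea of using the momentum density to symmetrize equations with a non-convex Hamiltonian is due to Brenier and Serre in 4D \cite{Brenier,Serre}.

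\subsection{The free stress tensor}\label{sec:theta}

The stress tensor of the free theory, evaluated on $f$, is the symmetric traceless Lorentz tensor
\be\label{Theta}
\Theta^{00}=\tfrac12|f|^2\, ,\qquad \Theta^{0i}=(f\times f)_i\, ,\qquad
\Theta^{ij}=\tfrac12\delta^{ij}|f|^2-\iota_if\cdot\iota_jf\, .
\ee
For $|\beta|<1$ we define the positive operator
\be
R_\beta=(1+J_\beta)^{-1}=1+\frac{J_\beta^2-J_\beta}{1-\beta^2}\, ,
\ee
where we used $J_\beta^3=\beta^2J_\beta$. For the unit timelike vector $v=(1,\beta)/\sqrt{1-\beta^2}$, and for a null vector $\ell=(1,k)$, substitution in \eqref{Theta} gives
\be\label{vv}
\Theta(v,v)=f\cdot R_\beta f-\tfrac12|f|^2\, ,\qquad
\Theta(\ell,\ell)=f\cdot(J_k^2-J_k)f=2|P_kf|^2\ge0\, .
\ee
Here $P_k$ projects onto the $-1$ eigenspace of $J_k$, which has dimension $\frac12\binom{4n}{2n}$.

We say that $f$ \emph{has a rest frame} if $\Theta^M{}_N$ has a timelike eigenvector. Such $f$ are dense. For $n>1$ we have $\frac12\binom{4n}{2n}>4n$, so a generic $f$ has $P_kf\neq0$ for all $k$ on the unit $4n$-sphere. Then $\Theta(v,v)\to\infty$ as $|\beta|\to1$, and the $v$ that minimizes it is an eigenvector. For $n=1$ we may rotate $f$ to $f_1e^{12}+f_2e^{34}$. If $|f_1|\ne|f_2|$, a boost in the fifth direction removes one term, after which $\Theta^{0i}=0$.

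In a rest frame $\Theta^M{}_N$ is diagonalized by a rotation. Its largest eigenvalue is the timelike one, $\Theta^{00}$, because $\Theta^{00}\delta^{ij}+\Theta^{ij}=J_if\cdot J_jf$ is non-negative. By continuity, the eigenvalues are real for \emph{all} $f$. We order them as
\be
\lambda_0\ge\lambda_1\ge\dots\ge\lambda_d\, ,\qquad \sum_{\alpha=0}^d\lambda_\alpha=0\, .
\ee
They are continuous Lorentz scalar functions of $f$. We call $f$ \emph{null} if they all vanish.

\section{Convexity of eigenvalue sums}\label{sec:convex}

We now show that each of the functions
\be
\Phi^{(m)}(f)=\lambda_0+\dots+\lambda_m+\tfrac12(m+1)|f|^2\, ,\qquad m=0,\dots,d,
\ee
is convex. This follows from the formula
\be\label{Fan}
\Phi^{(m)}(f)=\sup_{\Pi}\ \inf_{\beta\perp\Pi,\ |\beta|<1}
\left[\,\sum_{r=1}^m|\iota_{e_r}f|^2+f\cdot R_\beta f\right],
\ee
where $\Pi$ runs over the $m$-dimensional subspaces of $d$-space and $\{e_r\}$ is an orthonormal basis of $\Pi$. It is a Lorentzian relative of the extremum principles of Fan and Wielandt \cite{Fan,Wielandt}; see \cite{BY} for other indefinite versions.

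Consider the right-hand side first. The function
\be\label{joint}
f\cdot R_\beta f=\max_X\left[2f\cdot X-X\cdot(1+J_\beta)X\right]
\ee
is a maximum of affine functions of $(f,\beta)$, so it is jointly convex. Its infimum over a convex set of $\beta$ is convex in $f$, and so is the supremum over $\Pi$. The right-hand side of \eqref{Fan} is thus a finite convex function, and hence continuous. It is therefore enough to prove \eqref{Fan} when $f$ has a rest frame.

By \eqref{Theta} and \eqref{vv}, the bracket in \eqref{Fan} exceeds
\be\label{trace}
\Theta(v,v)-\sum_r\Theta(e_r,e_r)
\ee
by $\frac12(m+1)|f|^2$. The quantity \eqref{trace} is the trace of $\Theta$ on the timelike $(m+1)$-plane spanned by $v$ and $\Pi$, and every timelike $(m+1)$-plane containing $\Pi$ arises in this way.

Given $\Pi$, consider the plane spanned by $\Pi$ and the timelike eigenvector. The trace on it is $\lambda_0$ plus a trace on an $m$-dimensional subspace orthogonal to that eigenvector. By Fan's principle for ordinary symmetric matrices, this is at most $\lambda_0+\dots+\lambda_m$. So the right-hand side of \eqref{Fan} is at most the left-hand side.

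For the opposite inequality, let $V$ be the span of the eigenvectors for $\lambda_0,\dots,\lambda_m$, and let $\Pi$ be its intersection with $d$-space. Let $v_0$ be the future-directed unit vector in $V$ orthogonal to $\Pi$. For $v=v_0$ the trace is $\lambda_0+\dots+\lambda_m$. Any other allowed $v$ has the form $v_0\cosh\eta+w\sinh\eta$, where $w$ is a unit spacelike vector orthogonal to $V$. As $V$ is invariant under $\Theta$ we have $\Theta(v_0,w)=0$, and therefore
\be
\Theta(v,v)=\Theta(v_0,v_0)+\sinh^2\!\eta\ \Theta(v_0+w,v_0+w)\ge\Theta(v_0,v_0)\, ,
\ee
since $v_0+w$ is null. This completes the proof of \eqref{Fan}.

We shall use two consequences. First, let $\sigma_0\ge\dots\ge\sigma_d>0$ be weights that sum to one, and write $\sigma\cdot\lambda=\sum_\alpha\sigma_\alpha\lambda_\alpha$. Summation by parts gives
\be\label{abel}
\sigma\cdot\lambda+\tfrac12|f|^2=\sum_{m=0}^{d-1}(\sigma_m-\sigma_{m+1})\,\Phi^{(m)}+\tfrac12D\sigma_d|f|^2\, ,
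\ee
which is a convex function plus a positive multiple of $|f|^2$.

Second, the choice $W=\lambda_0$ gives $\Phi=\Phi^{(0)}=\inf_\beta f\cdot R_\beta f$. The Hamiltonian density \eqref{Leg} is then
\be\label{Hp}
\sup_\beta\ \tfrac12B\cdot(1+J_\beta)B-\tfrac12|B|^2=p\, .
\ee
So the strong-field theory of \cite{T} corresponds to the largest eigenvalue of $\Theta$.\footnote{It was observed in \cite{FKLST,HLS} that this theory has no formulation of the type \eqref{gW}. There is no conflict, because $\lambda_0$ is not differentiable everywhere and \eqref{gW} must be read in the generalized sense.} The free theory corresponds to the mean eigenvalue, which is zero. This suggests that we interpolate between them with a smoothed maximum.

\section{New theories in $D=4n+2$}

For positive weights $\sigma_\alpha$ that sum to one, define $Z\ge1$ and $\zeta\ge0$ by
\be\label{Z}
Z=\cosh\zeta=\frac{2}{D^2}\sum_{\alpha=0}^d\frac1{\sigma_\alpha}-1\, .
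\ee
The function $Z$ has a positive-definite Hessian. It diverges when any weight tends to zero, and it equals one only when all weights equal $1/D$. For $T>0$ and $\gamma\ge0$, our theories are defined by
\be\label{W}
W_{T,\gamma}(f)=\max_\sigma\left[\sigma\cdot\lambda(f)-U(\sigma)\right],\qquad
U=\begin{cases}\frac12T\left[\cosh(\zeta-\gamma)-1\right] & \zeta>\gamma\, ,\\ 0 & \zeta\le\gamma\, .\end{cases}
\ee
For $\gamma>0$ we also allow $T=\infty$, meaning that $\sigma\cdot\lambda$ is maximized over $\zeta\le\gamma$. We shall establish the following properties of the Hamiltonian density \eqref{Leg}, for every $n\ge1$.
\begin{itemize}
\item[(A)] It is defined and continuously differentiable for all $B$. It gives a Lorentz-invariant theory, and $p\le\cH\le s$.
\item[(B)] It is real analytic on a domain $\cD$ that is preserved by Lorentz transformations. For $\gamma=0$, $\cD$ is the whole of field space. For $\gamma>0$ it is the set on which $\cH>p$, and this contains every non-zero $B$ with $B\times B=0$.
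\item[(C)] Every background in $\cD$ is causal.
\item[(D)] As $T\to0$ it tends to $p$. As $T\to\infty$ it tends to the Hamiltonian density of a conformal theory, which is free if $\gamma=0$ and interacting otherwise.
\item[(E)] For $n=1$ it coincides on $\cD$ with \eqref{H6}.
\end{itemize}

\subsection{Existence and analyticity of the Hamiltonian}\label{sec:exist}

As $U$ is symmetric, we may restrict the maximum in \eqref{W} to ordered weights. Then $\Phi$ is a maximum of the convex functions \eqref{abel}, each shifted by a constant. At any given $f$ it is touched from below by one of them, with $\sigma_d>0$. So $\Phi$ is strictly convex, and $\Phi''\ge D\sigma_d$ wherever it is smooth.

The choice $\sigma_\alpha=1/D$ and the inequality $\sigma\cdot\lambda\le\lambda_0$ give
\be\label{Wbounds}
0\le W\le\lambda_0\, ,
\ee
and $W=\lambda_0$ holds only for null $f$. Subsection \ref{sec:cov} now applies, and \eqref{Wbounds} together with \eqref{Hp} gives $p\le\cH\le s$. This proves (A). Since $\cH\ge p$ holds in every Lorentz frame, the dominant energy condition is satisfied.

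Next, regard $U$ as a function $\varphi(Z)$. For finite $T$ and $\zeta>\gamma$,
\be\label{phiprime}
\varphi'(Z)=\tfrac12T\left(\cosh\gamma-\sinh\gamma\coth\zeta\right)
\ee
is positive and non-decreasing, so $\varphi$ is convex. There are three cases.
\begin{itemize}
\item If $\gamma=0$, then $U=\frac12T(Z-1)$ is analytic, with a positive-definite Hessian, for all $\sigma$.
\item If $\gamma>0$, $T<\infty$ and $f$ is not null, the maximizer must have $dU\neq0$. It therefore lies in the region $\zeta>\gamma$, where $U$ is analytic with a positive-definite Hessian.
\item If $T=\infty$ and $f$ is not null, the maximizer lies on the analytic, positively curved hypersurface $\zeta=\gamma$, with a positive Lagrange multiplier.
\end{itemize}
In each case the maximizer is unique, and the implicit function theorem shows that $W$ is an analytic symmetric function of the $\lambda_\alpha$. Such a function is analytic in the coefficients of the characteristic polynomial, even where eigenvalues coincide. Hence $W$ is analytic in $f$.

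Let $\cD$ be the whole of field space if $\gamma=0$, and the set of $B$ for which $f(B)$ is not null if $\gamma>0$. It is open, and the part of $L$ over it is Lorentz invariant. As $\Phi''>0$, the Hamiltonian density is analytic on $\cD$.

It remains to show that $f(B)$ is null if and only if $\cH(B)=p$. If $f(B)$ is null then $\Phi=\Phi^{(0)}$ at that point, so $\cH\le p$ by \eqref{Hp}. Conversely, let $\cH=p$ and let $f'$ maximize $B\cdot f-\Phi^{(0)}$. Since $\Phi\le\Phi^{(0)}$, this $f'$ also maximizes $B\cdot f-\Phi$, and $W(f')=\lambda_0(f')$. Thus $f(B)=f'$ is null. For non-zero $B$ with $p=0$ we may take $f'=B/2$, which is not null, so such $B$ lie in $\cD$. This proves (B).

For $\gamma=0$ the maximization is elementary. Put $\kappa=T/D^2$, and let $\mu$ be the Lagrange multiplier for $\sum_\alpha\sigma_\alpha=1$. Then
\be\label{sigmastar}
\sigma_\alpha=\sqrt{\frac{\kappa}{\mu-\lambda_\alpha}}\, ,\qquad
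\sqrt\kappa\ \tr(\mu-\Theta)^{-1/2}=1\, .
\ee
The second equation has a unique solution $\mu>\lambda_0$, which is analytic in $f$. It is the condition for the minimum in
\be
W_{T,0}=\min_{\mu>\lambda_0}\left[\mu-2\sqrt\kappa\ \tr(\mu-\Theta)^{1/2}+T\right],
\ee
and this is \eqref{Wintro} because $\tr\Theta=0$. For weak fields $\mu=T+O(f^4)$, and so
\be\label{quartic}
W_{T,0}=\frac{\tr\Theta^2}{4DT}+O(f^6)\, ,\qquad
\cH=s-\frac{\tr\Theta(B)^2}{2DT}+O(B^6)\, .
\ee

\subsection{Causality}

By \eqref{M}, the criterion \eqref{crit} is satisfied if for each $f$ we can find $\beta$ with
\be\label{goal}
\Phi''<2R_\beta\, .
\ee
We first do this for $\gamma=0$, by promoting the weights to an auxiliary inverse metric.\footnote{Auxiliary metrics are familiar from stress-tensor deformations; see e.g.\ \cite{CRT}.}

\subsubsection{An auxiliary metric}

For an invertible symmetric tensor $G^{MN}$ with $\tr G\equiv G^M{}_M=1$, let
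\be
\cF(f,G)=\tfrac12|f|^2+\tr(G\Theta)-\kappa\tr G^{-1}+T\, .
\ee
This is stationary in $G$ when $\Theta+\kappa G^{-2}$ is a multiple of the identity. One such point is
\be
G_*(f)=\sqrt\kappa\,(\mu-\Theta)^{-1/2}\, ,
\ee
which is analytic in $f$ and has the eigenvalues \eqref{sigmastar}. The value of $\cF$ there is $\Phi(f)$.

We claim that $G_*$ can be written in the form
\be\label{ADM}
G^{MN}=a_0v^Mv^N-a^{MN}\, ,\qquad a_0=1-\tr a>0\, ,
\ee
where $v=(1,\beta)/\sqrt{1-\beta^2}$ is timelike and $a^{MN}$ has only space components $a^{ij}$, which form a positive-definite matrix.

To see this, let $w^M=G_*^{M0}$ and suppose first that $f$ has a rest frame. In the eigenbasis, the unit vector along the time axis has components $\xi_\alpha$ with $\xi_0^2-\sum_i\xi_i^2=1$. Since $\sigma_0$ is the largest weight,
\be
w^0=\sigma_0\xi_0^2-\sum_i\sigma_i\xi_i^2\ge\frac1D\, ,\qquad
w^Mw_M=\sigma_0^2\xi_0^2-\sum_i\sigma_i^2\xi_i^2\ge\frac1{D^2}\, .
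\ee
Also, $G_*^{MN}$ has the same signature as the Minkowski metric. These three facts extend to all $f$ by continuity, as $G_*$ is always invertible. We may therefore take $v\propto w$ and $a^{MN}=w^Mw^N/w^0-G_*^{MN}$. This tensor has no time components, and it is positive because of the signature of $G_*$. The claim follows, with $a_*(f)$ and $\beta_*(f)$ analytic in $f$.

In the variables \eqref{ADM} we find, using \eqref{Theta} and \eqref{vv}, that
\be\label{Fab}
\cF=a_0\,f\cdot R_\beta f+a^{ij}\,\iota_if\cdot\iota_jf
-\kappa\left[\frac{1-\beta^2}{a_0}+\tr a^{-1}-\beta\cdot a^{-1}\beta\right]+T\, .
\ee
By \eqref{joint} this is convex in $\beta$, so its stationary point in $\beta$ is a minimum. Hence
\be\label{barrier}
\Phi(f)\le\cF\big(f,a_*(f),\beta\big)\qquad\mbox{for all }|\beta|<1\, ,
\ee
with equality at $\beta=\beta_*(f)$.

\subsubsection{The bound on the Hessian}

We need one algebraic identity. Let $k$ be a unit vector and put $X=R_\beta f$. Using $N_k=1-J_k^2$, we have
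\begin{align}
f\cdot R_\beta f-|\iota_kf|^2
&=X\cdot\left[J_k^2+\left(J_k^2J_\beta+J_\beta J_k^2-J_\beta\right)-J_\beta N_kJ_\beta\right]X\nonumber\\
&=J_kX\cdot\left(1+J_\beta-N_\beta\right)J_kX\, .\label{gram}
\end{align}
In the second step, the term in round brackets equals $J_kJ_\beta J_k$ by \eqref{DKP} and \eqref{JJ}, and $|\iota_kJ_\beta X|=|k\wedge\beta\wedge X|=|\iota_\beta J_kX|$. The operator $C=1+J_\beta-N_\beta$ is positive, since its eigenvalues are $1\pm|\beta|$ and $1-\beta^2$. Polarization of \eqref{gram} gives
\be
\delta_{ij}\,f\cdot R_\beta f-\iota_if\cdot\iota_jf=Y_i\cdot Y_j\, ,\qquad Y_i=C^{1/2}J_iR_\beta f\, .
\ee

Now fix a background $\bar f$, and hold $\beta$ at the value $\beta_*(\bar f)$. In terms of $A=a^{-1}$, eq.\ \eqref{Fab} becomes $\cF=f\cdot R_\beta f-\cK(f,A)$, where
\be
\cK=(A^{-1})^{ij}\,Y_i\cdot Y_j+\kappa\left[\frac{1-\beta^2}{1-\tr A^{-1}}+\tr A-\beta\cdot A\beta\right]-T\, .
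\ee
Each $Y_i$ is linear in $f$. The second differential of $\cK$ with respect to $(f,A)$ is
\be
2a^{ij}\Delta_i\cdot\Delta_j+2\kappa(1-\beta^2)
\left[\frac{\tr(a\,\delta A\,a\,\delta A\,a)}{a_0^2}+\frac{[\tr(a\,\delta A\,a)]^2}{a_0^3}\right],
\ee
where $\Delta_i=\delta Y_i-(\delta A\,a)_{ij}Y_j$. Every term is non-negative. If the sum vanishes then $\delta A=0$, and so $J_iR_\beta\,\delta f=0$ for all $i$. This implies $\delta f=0$, since $\sum_iJ_i^2=2n+1$. So the joint Hessian of $\cK$ is positive definite.

At $\bar f$ the function $\cK$ is stationary in $A$. The Hessian of $f\mapsto\cK(f,A_*(f))$ at $\bar f$ is therefore a restriction of the joint Hessian, and is also positive definite. But \eqref{barrier} states that
\be
\Phi(f)\le f\cdot R_\beta f-\cK\big(f,A_*(f)\big)\, ,
\ee
with equality at $f=\bar f$. Comparison of the Hessians there gives \eqref{goal}, which proves (C) for $\gamma=0$.

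Moreover, $\beta_*(f(B))$ is analytic in $B$, so the system \eqref{symhyp} has smooth coefficients on the whole of field space. A quasilinear symmetric hyperbolic system with smooth coefficients has a unique local solution for data in the Sobolev space $H^r$, for integer $r>\frac d2+1$, and this solution depends continuously on the data \cite{Kato}. Thus the Cauchy problem for the $\gamma=0$ theory is locally well posed for divergence-free data of any size.

\subsubsection{Non-zero $\gamma$}

Let $\bar f$ be non-null, let $\bar\sigma$ be its maximizing weights, and put $\bar Z=Z(\bar\sigma)$. Define $\tau>0$ by $\tau=2\varphi'(\bar Z)$; if $T=\infty$, let $\tau/2$ be the Lagrange multiplier. By convexity of $\varphi$,
\be
U(\sigma)\ge U(\bar\sigma)+\tfrac12\tau\left(Z(\sigma)-\bar Z\right).
\ee
Up to a constant, the right-hand side is the function $U$ of the $\gamma=0$ theory with tension $\tau$. At $\bar f$ that theory has the same maximizer $\bar\sigma$, because the two concave problems have the same stationarity condition. Hence
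\be
W_{T,\gamma}(f)\le W_{\tau,0}(f)+\mbox{constant}\, ,
\ee
with equality at $\bar f$. The Hessian of $\Phi_{T,\gamma}$ at $\bar f$ is then at most that of $\Phi_{\tau,0}$, and \eqref{goal} follows from the case already proved. This completes the proof of (C). A field-dependent Born-Infeld tension was used in a similar spirit to generate causal 4D theories in \cite{KR}.

\subsection{The strong-field and weak-field limits}

The definitions imply that $\cH_{T,\gamma}(B)=T\,\cH_{1,\gamma}(B/\sqrt T)$. So $T\to0$ is the strong-field limit and $T\to\infty$ is the weak-field limit.

For $0<\epsilon\le1$, choose $\sigma_1=\dots=\sigma_d=\epsilon/D$ in \eqref{W}. Then $\sigma\cdot\lambda=(1-\epsilon)\lambda_0$. All weights are at least $\epsilon/D$, so $U\le\frac12T(Z-1)\le T/\epsilon$. It follows that
\be
\Phi\ge(1-\epsilon)\,\Phi^{(0)}+\tfrac12\epsilon|f|^2-T/\epsilon\, .
\ee
Inserting this in \eqref{Leg}, and maximizing the two parts separately, we get
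\be
\cH\le(1-\epsilon)p+\epsilon s+2T/\epsilon\, .
\ee
If $s\ge2T$ we take $\epsilon=\sqrt{2T/s}$; otherwise we use $\cH\le s\le\sqrt{2Ts}$. In both cases
\be\label{strong}
|B\times B|\ \le\ \cH\ \le\ |B\times B|+2\sqrt T\,|B|\, .
\ee
The strong-field limit is therefore the theory of \cite{T}, for every $n$ and $\gamma$. The constitutive relation also converges wherever $p\neq0$, because $\cH+s$ is convex and gradients of convex functions converge at points where the limit is differentiable \cite[Theorem 24.5]{Rock}.

For the weak-field limit, note that $W\ge0$ implies $U\le\lambda_0$ at the maximizer. As $T\to\infty$ the maximizers therefore accumulate in the compact set $\zeta\le\gamma$, and $W_{T,\gamma}$ decreases to
\be\label{MM}
W_{\infty,\gamma}=\max\Big\{\sigma\cdot\lambda\ :\ \sum_\alpha\sigma_\alpha=1,\ \ \sigma_\alpha>0,\ \ \sum_\alpha\sigma_\alpha^{-1}\le D^2\cosh^2\tfrac\gamma2\Big\}\, .
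\ee
The suprema over $T$ and $f$ commute, so $\cH_{T,\gamma}$ increases to $\cH_{\infty,\gamma}$. This function is homogeneous of degree two in $B$, which is the condition for a traceless stress tensor and conformal invariance \cite{BLST,FKLST,HLS}. For $\gamma=0$ we have $W_{\infty,0}=0$, the free theory. For $\gamma>0$ the next subsection shows that $\cH_{\infty,\gamma}$ is not quadratic. This proves (D).

Expanding the constraint in \eqref{MM} about equal weights gives
\be
W_{\infty,\gamma}=\frac{\gamma}{2\sqrt D}\sqrt{\tr\Theta^2}+O(\gamma^2)\, .
\ee
In 10D, $\tr\Theta^2$ is proportional to the quartic invariant $I_4$ of \cite{HLS}. So \eqref{MM} agrees to first order with the $\sqrt{I_4}$ model studied there, and is a causal completion of it to all orders in $\gamma$.

Higher invariants cannot be avoided if one wants the limit \eqref{strong}. Consider any family of theories with convex $\Phi$ for which $\cH\to p$ pointwise. The Legendre transform is continuous for such limits \cite[Theorems 7.17, 11.34]{RW}, so $W\to\lambda_0$. But $\lambda_0$ is not a function of $\tr\Theta^2$ when $n>1$. A decomposable $f$ has $\tr\Theta^2=D\lambda_0^2$, whereas
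\be
f=(e^{12}+e^{34})\wedge e^{5\cdots(2n+2)}
\ee
has $f\times f=0$, four zero eigenvalues, and $\tr\Theta^2=(D-4)\lambda_0^2$. Hence no family with convex $\Phi$ that is built from the quartic invariant alone has the strong-field limit $|B\times B|$.

\subsection{Relation to the 6D theory}

For any $n$, consider fields of the form
\be\label{twoplane}
B=b_1\,e^{1\cdots2n}+b_2\,e^{(2n+1)\cdots4n}\, ,\qquad {\tt u}=\tfrac12b_1^2\, ,\quad {\tt v}=\tfrac12b_2^2\, ,
\ee
with ${\tt u}\ge{\tt v}$. For $n=1$ every $B$ can be rotated to this form. These are the fields invariant under $SO(2n)\times SO(2n)$, so $f(B)$ has the same form, with components $(f_1,f_2)$. Take $f_1^2>f_2^2$; the opposite case merely interchanges the two components. A boost in the last direction removes $f_2$, and \eqref{Theta} then shows that the eigenvalues are $\pm\frac12(f_1^2-f_2^2)$, each with multiplicity $D/2$.

By uniqueness, the maximizing weights are $(1\pm\theta)/D$ for some $\theta$, and \eqref{Z} gives $\theta=\tanh(\zeta/2)$. Thus
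\be
\Phi=\max_\zeta\left[\tfrac12(1+\theta)f_1^2+\tfrac12(1-\theta)f_2^2-U\right],\qquad
b_1=(1+\theta)f_1\, ,\quad b_2=(1-\theta)f_2\, .
\ee
The Hamiltonian density and the stationarity condition become
\be
\cH=e^{-\zeta}{\tt u}+e^{\zeta}{\tt v}+T\cosh(\zeta-\gamma)-T\, ,\qquad
e^{-\zeta}{\tt u}-e^{\zeta}{\tt v}=T\sinh(\zeta-\gamma)\, .
\ee
For $n=1$ this is the Hamiltonian version of an auxiliary-scalar form of the kind introduced in \cite{RTs}. Solving for $\zeta$, we find
\be
e^{2\zeta}=\frac{2{\tt u}+Te^{\gamma}}{2{\tt v}+Te^{-\gamma}}\, ,\qquad
\cH=\sqrt{(2{\tt u}+Te^{\gamma})(2{\tt v}+Te^{-\gamma})}-T\, ,
\ee
which is \eqref{H6}. The conditions $\zeta>\gamma$ and $f_1^2>f_2^2$ are both equivalent to ${\tt u}>e^{2\gamma}{\tt v}$. For $\gamma=0$ the formula extends to ${\tt u}={\tt v}$ by continuity. This proves (E), and shows that for $n=1$ our domain $\cD$ is the causal domain found in \cite{RT6}.

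For every $n$, the weak-field limit on these fields is
\be
\cH_{\infty,\gamma}=(\cosh\gamma)\,s-(\sinh\gamma)\sqrt{s^2-p^2}\qquad({\tt u}>e^{2\gamma}{\tt v})\, .
\ee
For $\gamma>0$ this is not quadratic in $B$, as claimed above.

\section{Reduction to $D=4n$}

Following \cite{BLST}, we take the fields to be independent of the last two space coordinates, and set
\be\label{trunc}
B=B^1\wedge e^{d-1}+B^2\wedge e^{d}\, ,
\ee
where $B^1$ and $B^2$ are $(2n-1)$-forms on the remaining $(4n-1)$-space. These fields are the fixed points of the map that combines $B\to-B$ with a rotation by $\pi$ in the internal plane. Our $\cH$ is even and rotation invariant, so $E$ also has the form \eqref{trunc}. The truncation is therefore consistent.

The result is a Lorentz-invariant $(2n-1)$-form electrodynamics in $D=4n$, whose Hamiltonian density is the restriction of $\cH$ to \eqref{trunc}. Rotations of the internal plane act on $(B^1,B^2)$ as an $SO(2)$ duality symmetry. Every wave in the reduced theory lifts to a wave in $D=4n+2$, so the reduced theory is causal on the restriction of $\cD$. For $\gamma=0$ it is analytic and causal at all field strengths, and its weak-field limit is free.

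By \eqref{strong}, its strong-field limit is the restriction of $|B\times B|$. This is the $Sl(2;\mathbb R)$-invariant conformal theory found in Section 6.1.1 of \cite{BLST}. For $n=1$ we recover Born-Infeld electrodynamics and its ModMax generalization. For $n>1$ the reduced theories differ from the Born-Infeld-type theories of \cite{GR,BLST,K}, since it was shown in \cite{BLST} that the two strong-field limits are different. We have thus found, for every $n>1$, the non-conformal pair whose existence was left open there.

\section{Summary and discussion}

The 4D/6D family \eqref{H6} is the $n=1$ member of a family of pairs in $D=4n$ and $D=4n+2$. The construction starts from the observation that the free and strong-field chiral theories correspond, respectively, to the mean and the largest eigenvalue of the free stress tensor of the self-dual field strength. The new theories use a weighted average of the eigenvalues, with weights fixed by a variational principle.

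Two bounds on the Hessian of $\Phi$ account for their properties. The lower bound comes from the convexity of eigenvalue sums. It gives a Hamiltonian in every Lorentz frame, and this excludes superluminal waves. The upper bound comes from the auxiliary metric, and it gives hyperbolicity.

For $\gamma=0$ neither bound restricts the fields. For $\gamma>0$ our causality statement is confined to the domain $\cH>p$, as it must already be for the formula \eqref{H6} in 6D. Outside this domain the Hamiltonian density continues, with a continuous first derivative, as that of the strong-field theory. We have not studied solutions that cross the boundary.

The family is not unique. In the $\gamma=0$ theory we may replace $U$ by $T\varphi(Z)$, for any $\varphi$ that is analytic and convex on $Z\ge1$ with $\varphi(1)=0$ and $\varphi'(1)>0$. The proofs of (A)--(C) are unchanged, and the bound $\cH\le(1-\epsilon)p+\epsilon s+2T\varphi(2/\epsilon)$ gives the same strong-field limit. There are thus infinitely many analytic causal interpolations in each dimension.

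We have not classified the causal theories for $n>1$, and the inequalities of \cite{RT6} still lack a higher-dimensional counterpart that is both necessary and sufficient. Our result on the Cauchy problem is local in time, and does not exclude shock formation. It also remains to be seen whether some member of the family is singled out by its polarization properties, or by a stress-tensor flow, as the M5 theory is in six dimensions.

\end{document}
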